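# Closed geodesics and a Myers-type theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Derdzinski's theorem that a compact Riemannian manifold with $\mathcal L_wg+\mathrm{Ric}>0$ has only finitely many free homotopy classes of closed curves. The proof applies Myers's inequality at two opposite points of a shortest closed geodesic and adds the results. It uses neither holonomy nor orientability, and no bound on the vector field $w$.

## §0. Introduction

By a theorem of Myers [10], positive Ricci curvature forces the fundamental group of a compact manifold to be finite. Derdzinski [3] found that part of this conclusion survives when a Lie derivative of the metric is added to the Ricci tensor. The purpose of this note is to simplify the proof of his result.

**Theorem 1** (Derdzinski). *Let $w$ be a smooth vector field on a compact Riemannian manifold $(M,g)$, and suppose that*

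$$\mathcal L_wg+\mathrm{Ric}>0.\tag{1}$$

*Then the number of conjugacy classes of $\pi_1M$ is finite.*

Manifolds are connected and without boundary, $n=\dim M$, and (1) says that the left-hand side is positive definite everywhere. By compactness, (1) amounts to

$$\mathcal L_wg+\mathrm{Ric}\ \ge\ cg\qquad\text{for some constant }c>0.\tag{2}$$

Equality in (2) defines a *shrinking Ricci soliton*. The proof also gives a length bound which does not depend on $w$.

**Corollary 2.** *If $(M,g)$ is compact and satisfies (2), then each free homotopy class contains a closed curve of length at most $\pi\sqrt{(n-1)/c}$.*

For orientable $M$, this bound is due to Derdzinski. He observed that $\mathcal L_wg$ integrates to zero along a closed geodesic, and we keep that observation. The work in [3] lies in estimating the integral of $\mathrm{Ric}$. Parallel frames need not close up, so they are corrected by a path in $\mathrm{SO}(n-1)$, whose length is then bounded using the normal form of the holonomy.

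It is now known that (1) makes $\pi_1M$ itself finite. For gradient fields, see Li [7] and Lott [9]. Fernández-López and García-Río [6] deduced the general case from Ambrose's compactness criterion [1]. Short second-variation arguments were given, for solitons, by Zhang [12] and by Eminenti, La Nave and Mantegazza [5], and in general by Wylie [11], who also allows complete $M$, and by Limoncu [8]. The geodesics in these arguments are not smoothly closed. The Lie derivative therefore leaves a remainder, either at the endpoints or after an integration by parts against a cutoff function. This remainder has to be estimated in terms of $w$ or its potential, and then absorbed.

The proof below needs neither the holonomy correction nor a remainder estimate. Myers's test fields vanish at the base point, so the holonomy does not affect them. A closed geodesic may be based at any of its points, and two opposite points give the weights $\sin^2$ and $\cos^2$. These add up to $1$, so the Lie derivative drops out exactly.

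Summing over test functions whose squares add up to $1$ is a familiar device, used for instance in the IMS localization formula [2, §3.1]. I have not seen it applied to this problem. The proof occupies §§1–2. In §3, which is not needed for it, the same device is shown to give the finiteness of $\pi_1M$ as well.

## §1. An integral estimate

We use the standard variation formulas [4, Chapter 9]. Let $V$ be a smooth vector field along a geodesic $x:[a,b]\to M$, and set $x_s(t)=\exp_{x(t)}sV(t)$. At $s=0$, the energy $\frac12\int_a^b|\dot x_s|^2dt$ has first derivative $g(V,\dot x)\big|_a^b$ and second derivative

$$I(V)=\int_a^b\big(|\dot V|^2-R(V,\dot x,\dot x,V)\big)\,dt.$$

Here $\dot V=\nabla_{\dot x}V$, and $R(u,v,v,u)$ is the sectional curvature when $u,v$ are orthonormal. In particular, if $x$ is shortest in its fixed-endpoint homotopy class, then $I(V)\ge0$ whenever $V(a)=0$ and $V(b)=0$.

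Let $x:\mathbf R\to M$ be a unit-speed geodesic of period $L>0$, such that the closed curve $x|_{[0,L]}$ is shortest in its free homotopy class. We claim that

$$L\int_0^L\mathrm{Ric}(\dot x,\dot x)\,dt\ \le\ (n-1)\pi^2.\tag{3}$$

Write $\rho=\mathrm{Ric}(\dot x,\dot x)$ and fix $a\in\mathbf R$. The loop $x|_{[a,a+L]}$ is the same closed curve, started at $x(a)$, so it is shortest in its fixed-endpoint homotopy class. Choose parallel orthonormal fields $e_1,\dots,e_{n-1}$ along it, normal to $\dot x$, and put $\varphi(t)=\sin(\pi(t-a)/L)$. Summing the inequalities $I(\varphi e_j)\ge0$ gives Myers's inequality

$$\int_a^{a+L}\varphi^2\rho\,dt\ \le\ (n-1)\int_a^{a+L}\dot\varphi^2\,dt\ =\ \frac{(n-1)\pi^2}{2L}.$$

As $\varphi^2\rho$ has period $L$, the first integral may be taken over $[0,L]$. The choices $a=0$ and $a=L/2$ thus give

$$\int_0^L\rho\,\sin^2\frac{\pi t}{L}\,dt\le\frac{(n-1)\pi^2}{2L},\qquad \int_0^L\rho\,\cos^2\frac{\pi t}{L}\,dt\le\frac{(n-1)\pi^2}{2L}.$$

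Their sum is (3).

*Remark.* A projective line in $\mathbf{RP}^n$, with the metric of curvature $1$, has $L=\pi$ and $\rho=n-1$. So (3) and Corollary 2 are sharp for every $n\ge2$.

## §2. Proof of Theorem 1

We need two classical facts about a compact Riemannian manifold. The first is Cartan's theorem [4, Chapter 12].

(a) Each nontrivial free homotopy class contains a shortest curve, and that curve is a closed geodesic.

(b) For each $\ell$, only finitely many free homotopy classes contain curves of length at most $\ell$.

To see (b), note that such curves can be parametrized as $\ell$-Lipschitz maps $\mathbf R/\mathbf Z\to M$. These maps form a compact set in the uniform metric, by the Arzelà–Ascoli theorem. The homotopy class is locally constant on this set, since maps that are closer than the injectivity radius are homotopic.

Now assume (2). In a given nontrivial class choose $x$ as in (a), with unit speed and length $L$. The function $(\mathcal L_wg)(\dot x,\dot x)=2\,\frac{d}{dt}\,g(w,\dot x)$ has integral zero over a period. Hence (2) and (3) give

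$$cL^2\ \le\ L\int_0^L(\mathcal L_wg+\mathrm{Ric})(\dot x,\dot x)\,dt\ =\ L\int_0^L\mathrm{Ric}(\dot x,\dot x)\,dt\ \le\ (n-1)\pi^2.$$

This proves Corollary 2. By (b), there are only finitely many free homotopy classes, that is, finitely many conjugacy classes in $\pi_1M$. ∎

## §3. Comments

We add two comments on the scope of the method.

First, for orientable $M$ of even dimension, the length bound in [3] has $n-2$ in place of $n-1$. This also follows from §1, by Synge's argument. Parallel transport around $x$ is then a rotation of an odd-dimensional normal space, so $e_{n-1}$ may be chosen $L$-periodic. Put $\sigma=R(e_{n-1},\dot x,\dot x,e_{n-1})$. The field $e_{n-1}$ varies $x$ through closed curves, so $\int_0^L\sigma\,dt=-I(e_{n-1})\le0$. The proof of (3), applied to $e_1,\dots,e_{n-2}$, gives $L\int_0^L(\rho-\sigma)\,dt\le(n-2)\pi^2$. Therefore $L\int_0^L\rho\,dt\le(n-2)\pi^2$.

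Second, the stronger conclusion of [6], that $\pi_1M$ is finite, can be reached in the same way, again with no bound on $w$. One replaces the two halves of the closed geodesic by $k$ arcs.

Assume (2), and suppose that $\pi_1M$ has at least $k$ elements. Call a $k$-tuple of piecewise smooth paths $x_i:[0,1]\to M$ *admissible* if the paths have a common initial point $p$ and a common terminal point $q$, and the loops $x_ix_j^{-1}$, $i\ne j$, are noncontractible. The points $p$ and $q$ are not prescribed.

Some admissible tuple of geodesics minimizes the total energy. Indeed, in a minimizing sequence we may replace each path by a shortest geodesic in its fixed-endpoint homotopy class. The initial velocities are bounded, so a subsequence converges smoothly. The limit is admissible, because a uniform limit of noncontractible loops is noncontractible. Let $L_1,\dots,L_k$ be the lengths of the paths in this minimizing tuple.

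If fields $V_i$ along the $x_i$ have a common value at $t=0$ and a common value at $t=1$, the variation of §1 preserves admissibility. Its first variation therefore vanishes, and $\sum_iI(V_i)\ge0$. Taking $V_i=w\circ x_i$ in the first variation gives

$$\sum_i\int_0^1(\mathcal L_wg)(\dot x_i,\dot x_i)\,dt=0.$$

Next let $V_i$ be $\cos(\pi t/2)$ times the parallel translate along $x_i$ of a vector $e\in T_pM$. Summing $\sum_iI(V_i)\ge0$ over the vectors $e$ of an orthonormal basis, we get

$$\sum_i\int_0^1\mathrm{Ric}(\dot x_i,\dot x_i)\cos^2\frac{\pi t}{2}\,dt\ \le\ \frac{kn\pi^2}{8}.$$

A basis of $T_qM$ gives the same inequality with $\sin$ in place of $\cos$. Adding the three relations and using (2), we obtain

$$c\,(L_1^2+\dots+L_k^2)\ \le\ kn\pi^2/4.$$

So at least $k/2$ of the paths have length at most $r=\pi\sqrt{n/(2c)}$. Join a fixed point $o$ to $p$, and $q$ to $o$, by minimizing geodesics. Those paths then yield distinct elements of $\pi_1(M,o)$, represented by loops of length at most $r+2\operatorname{diam}M$. The number $N$ of all elements so representable is finite, by the proof of (b) with the base point held fixed. Thus $k\le2N$, and $\pi_1M$ has at most $2N$ elements.
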